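\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathbb{C}\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hP}{\widehat P}
\newcommand{\main}{\mathrm{main}}
\newcommand{\exit}{\mathrm{exit}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Sat}{Sat}

\title{On the second-order term in the approximability\\ of the Permanent of PSD matrices}
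\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best polynomial time approximation ratio for the permanent of a positive semidefinite matrix $A\in\C^{n\times n}$ is $e^{(\gamma+o(1))n}$, where $\gamma$ is Euler's constant \cite{ENO24,AE26}. We bound the next term in the exponent from both sides.
\begin{enumerate}
\item The estimator of Anari and Ebrahimnejad approximates $\per(A)$ within $\exp(\gamma n-n^{2/3-o(1)})$, improving on their bound of $e^{\gamma n}$. The exponent $2/3$ is optimal for this estimator.
\item For every $\eps>0$, approximating $\per(A)$ within $\exp(\gamma n-n^{4/5+\eps})$ is NP-hard under randomized reductions. Hardness was previously known for the factors $e^{(\gamma-\eps)n}$. The same result holds for maximizing a product of linear forms over the sphere.
\end{enumerate}
\end{abstract}

\section{Introduction}

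The permanent of an $n\times n$ matrix $A$ is
\[\per(A)=\sum_{\pi\in S_n}\prod_{i=1}^nA_{i,\pi(i)}.\]
An $F$-approximation is a number between $\per(A)$ and $F\cdot\per(A)$. For matrices with nonnegative entries there is a fully polynomial randomized approximation scheme \cite{JSV04}. Hermitian positive semidefinite (PSD) matrices, whose permanents arise in quantum optics, behave very differently.

Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS17} gave an $e^{(1+\gamma)n}$-approximation for PSD matrices, and Yuan and Parrilo \cite{YP22} improved it by a subexponential factor. Meiburg \cite{Mei23} ruled out the ratio $e^{n^{1-\eps}}$ unless $\mathrm{P}=\mathrm{NP}$. Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24} then achieved $e^{(0.9999+\gamma)n}$ and proved that $e^{(\gamma-\eps)n}$ is NP-hard for every constant $\eps>0$. Most recently, Anari and Ebrahimnejad \cite{AE26} found an efficiently computable quantity $\hP(A)$ with $e^{-\gamma n}\hP(A)\le\per(A)\le\hP(A)$.

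The constant $\gamma$ is therefore settled. These results leave open whether an algorithm can save a factor of $e^{n/\log n}$ over $e^{\gamma n}$, or essentially nothing at all. We exclude both possibilities. Our first result is a sharper analysis of $\hP$.

\begin{theorem}[Main Algorithmic Result]\label{thm:alg}
For every $\eps>0$ and all large enough $n$, every Hermitian PSD matrix $A\in\C^{n\times n}$ satisfies
\[\exp(-\gamma n+n^{2/3-\eps})\cdot\hP(A)\le\per(A)\le\hP(A).\]
Hence $\per(A)$ has a deterministic polynomial time $\exp(\gamma n-n^{2/3-o(1)})$-approximation.
\end{theorem}

Our second result limits what any algorithm can save.

\begin{theorem}[Main Hardness Result]\label{thm:hard}
For every $\eps>0$, approximating the permanent of a Hermitian PSD matrix $A\in\C^{n\times n}$ within $\exp(\gamma n-n^{4/5+\eps})$ is NP-hard under randomized reductions.
\end{theorem}

So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the optimal ratio is $\exp(\gamma n-n^{1-\Theta(1)})$, and the second exponent lies between $2/3$ and $4/5$. We do not determine this exponent. Note also that the reduction in \cite{ENO24} is deterministic, while ours is not.

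\paragraph{Maximizing Product of Linear Forms}
For a matrix $V$ with rows $v_1^\dagger,\dots,v_n^\dagger$, where $v_i\in\C^d$, let
\[r(V)=\max_{\|x\|=1}\prod_{i=1}^n|v_i^\dagger x|^2.\]
Yuan and Parrilo \cite{YP22} approximate $r(V)$ within $e^{\gamma n}$, and the ratio $e^{(\gamma-\eps)n}$ is NP-hard \cite{ENO24}. Our reduction shows that Theorem~\ref{thm:hard} also holds for $r(V)$.

\subsection{Technical Contributions}

\subsubsection{Algorithmic results}

Write $A=VV^\dagger$ with $V\in\C^{n\times d}$ of full column rank. The estimator of \cite{AE26} is
\begin{equation}\label{eq:relax}
\ln\hP(A)=\max_{X\succ0}\ \sum_{i=1}^n\ln(v_i^\dagger Xv_i)+\ln\det X-\tr X+d.
\end{equation}
Let $f(z)=\ln|z|^2-|z|^2+1+\gamma$, which has mean zero under the standard complex Gaussian. In Section~\ref{sec:alg} we show that for suitable unit vectors $u_1,\dots,u_n\in\C^d$,
\begin{equation}\label{eq:normal}
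\per(A)=e^{-\gamma n+\Gamma}\cdot\hP(A),\qquad\text{where}\quad
\Gamma=\ln\E_{w\sim\CN(0,\Id)}\exp\Big(\sum_if(u_i^\dagger w)\Big).
\end{equation}
The lower bound of \cite{AE26} amounts to $\Gamma\ge0$, which is Jensen's inequality. We prove that this inequality is always far from tight, and that our bound has the right exponent.

\begin{lemma}[Gain over Jensen's inequality]\label{lem:gain}
For every $\eps>0$ and all large enough $n$, any $n$ unit vectors in any dimension satisfy $\Gamma\ge n^{2/3-\eps}$.
\end{lemma}

\begin{proposition}[Tightness]\label{prop:tight}
There are PSD matrices with $\Gamma=O(n^{2/3}\ln^2n)$, and PSD matrices with $\Gamma\ge\gamma n-O(\ln n)$.
\end{proposition}

\subsubsection{Hardness results}

As in \cite{ENO24}, we prove hardness for $r(V)$ with $d\ll n$ and transfer it to the permanent. The rows of $V$ will be independent samples of a random linear form $Z$. Let $g$ be a standard complex Gaussian, and define the smoothed logarithm $\ell_\eta(z)=\E_g\ln|z+\sqrt\eta\,g|^2$.

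\begin{theorem}[Main Technical Hardness Theorem]\label{thm:tech}
For every $\tau\in(0,1)$ there is a randomized polynomial time reduction from SAT with the following output: an integer $Q$, which is at least the input size and polynomial in it; a dimension $d\le Q^{3+\tau}$; a sampler for a random linear form $Z$ on $\C^d$; and a positive rational diagonal matrix $D$ with $\E|Z(x)|^2=x^\dagger Dx$.
\begin{enumerate}
\item Completeness: if the formula is satisfiable, some $x$ has $|Z(x)|=1$ for every outcome of $Z$.
\item Soundness: otherwise, with probability $1-o(1)$ over the reduction, all $x$ with $x^\dagger Dx=1$ and all $\eta>0$ satisfy $\E\,\ell_\eta(Z(x))\le-\gamma+\eta+Q^{-1+\tau}$.
\end{enumerate}
\end{theorem}

Taking $n$ samples adds an error of about $\sqrt{d/n}$ per row. With $n=Q^5$, both errors are about $n^{-1/5}$, which gives the exponent $4/5$.

\subsection{Overview of the proof of Lemma~\ref{lem:gain}}

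We reveal half of the Gaussian $w$, and then change the covariance of the other half in a direction that increases $\sum_if(u_i^\dagger w)$. This resembles one step of Subag's Hessian ascent for spherical spin glasses \cite{Sub21}. If $\sum_{i,j}|u_i^\dagger u_j|^4\ge n^{4/3}$, a change of bounded Frobenius norm already gains about $n^{2/3}$. Otherwise the vectors are spread over at least $n^{1/3}$ dimensions, and we move along many of them at once. The change is then a random matrix whose entries are Gaussian polynomials of high degree. We control its norm by iterating the noncommutative Khintchine inequality, following Haagerup and Pisier \cite{HP93}.

\subsection{Overview of the proof of Theorem~\ref{thm:tech}}

The reductions in \cite{BRS15,BGGLT23,ENO24} sum the coordinates of a block with random phases. The sum has constant modulus when the block has one nonzero coordinate, and it is nearly Gaussian when the block is spread out. We keep this gadget. In those reductions, however, the error is governed by the soundness of Label Cover, and to our knowledge Label Cover with polynomially small soundness is not known to be NP-hard.

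We start from constant soundness and use the concavity of the logarithm to enforce \emph{quadratic} constraints. Our form $Z$ splits $x$ into pieces along a random tree. Any fluctuation in the total squared norm of the pieces lowers $\E\ln|Z(x)|^2$. (A related use of norm fluctuations as a test appears in Bhattiprolu's work on subspace distortion \cite{Bha26}.) By choosing the splittings suitably, we force the inner products between pieces to behave like joint probabilities of answers to queries.

The main queries follow a random walk of logarithmic length on an expander \cite{AKS87,Ta17}. We show that the probability that two answers to such a walk collide is polynomially small, up to a constant multiple of the fluctuations. This argument is modelled on sum-of-squares proofs of distance for expander-based codes \cite{JST23,RR23}, with the Gram matrix of the pieces in the role of the pseudo-expectation. Finally, a constant number of extra levels in the tree makes the loss from the fluctuations outweigh that constant multiple.

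\subsection{Future Directions}

The main open problem is to find the exact exponent in $[2/3,4/5]$. By Proposition~\ref{prop:tight}, a better algorithm has to use more than the value $\hP(A)$. On the hardness side, the spectral analysis of expander walks needs about $Q^2$ query sets to reach error $1/Q$. A version with $Q^{1+o(1)}$ query sets would replace $4/5$ by $3/4$. It would also be good to derandomize the reduction.

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} and Proposition~\ref{prop:tight}. Section~\ref{sec:hard} proves Theorems~\ref{thm:tech} and~\ref{thm:hard}. Two analytic estimates and a sampling lemma are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. The letters $C,c$ denote positive absolute constants that may change from line to line. Subscripts indicate dependence on parameters.

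\subsection{Gaussians}

Let $J_0(x)=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\phi)\,d\phi$ be the Bessel function.

\begin{fact}\label{fact:log}
For $\eta>0$ and $z\in\C$,
\[\ell_\eta(z)+\gamma=\ln\eta+\int_0^{|z|^2/\eta}\frac{1-e^{-s}}s\,ds
=2\int_0^\infty\Big(e^{-u^2}-e^{-\eta u^2}J_0(2u|z|)\Big)\frac{du}u.\]
In particular $\partial_\eta\ell_\eta(z)=\eta^{-1}e^{-|z|^2/\eta}>0$, the function $\ell_\eta$ is $2/\sqrt\eta$-Lipschitz, and $\ell_\eta(z)\ge\max(\ln|z|^2,\ln\eta-\gamma)$.
\end{fact}

The first equality is the expected logarithm of a noncentral $\chi^2$ variable \cite{Mos20}. The second follows from Frullani's integral and termwise integration of the series for $1-J_0$.

\begin{theorem}[Noncommutative Khintchine inequality; see {\cite[Section 9.8]{Pis03}}]\label{thm:nck}
Let $p\ge2$, let $g_j$ be independent standard complex Gaussians, and let $M_j$ be matrices of equal size. Then $(\E\|\sum_jg_jM_j\|_{S_p}^p)^{1/p}$ is at most $C\sqrt p$ times the larger of the Schatten $p$-norms of the block row and the block column formed by the $M_j$.
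\end{theorem}

\subsection{The Huber function}

Let $\omega(x)=x^2$ for $|x|\le1$ and $\omega(x)=2|x|-1$ otherwise. This function is even and convex. It lies between $\min(x^2,|x|)$ and $2\min(x^2,|x|)$, and $\omega(x+y)\le2\omega(x)+2\omega(y)$. Hypercontractivity and the Paley--Zygmund inequality \cite[Chapter 9]{OD14} give the following.

\begin{fact}\label{fact:pz}
If $q$ is a real polynomial of degree at most $2$ in independent uniform signs, then $\E\,\omega(q)\ge c\,\omega(\sqrt{\E q^2})$.
\end{fact}

\subsection{Permanent}

Wick's formula states that $\per(VV^\dagger)=\E_{z\sim\CN(0,\Id)}\prod_i|v_i^\dagger z|^2$. The next comparison appears in \cite{ENO24} with a different normalization.

\begin{lemma}\label{lem:compare}
For $V\in\C^{n\times d}$ we have $n!\,r(V)\le\per(VV^\dagger)\le(n+d)^d\,n!\,r(V)$.
\end{lemma}
\begin{proof}
For a unit vector $x$ we have $VV^\dagger\succeq Vxx^\dagger V^\dagger$, and the permanent is monotone in the PSD order \cite{AGOS17}. This gives the lower bound. The upper bound follows from Wick's formula and $\E\|z\|^{2n}=n!\binom{n+d-1}{d-1}$.
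\end{proof}

We prove the following standard net argument in Appendix~\ref{app:sample}.

\begin{lemma}[Sampling]\label{lem:sample}
Let $v_1,\dots,v_n$ be independent copies of a random vector $v\in\C^d$ with $\E\|v\|^2\le d\le n$. Let $\mu=\sup_{\|x\|=1}\E\,\ell_{1/n}(v^\dagger x)$. With probability $1-O(1/n)$, every matrix $V$ whose $i$th row is within $n^{-2}$ of $v_i^\dagger$ for all $i$ satisfies $\ln r(V)\le n\mu+C\sqrt{nd}\,\ln^2n$.
\end{lemma}

\subsection{Constraint satisfaction and expanders}

A 2-CSP consists of a bipartite graph with edge set $E$, an alphabet $\Sigma$, and a set $\Sat_e\subseteq\Sigma^2$ of satisfying pairs for each edge $e$. Its value is the largest fraction of edges that one assignment satisfies. We assume that no vertex is isolated.

\begin{theorem}[\cite{ALMSS98,Raz98}]\label{thm:pcp}
For every $k$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish 2-CSPs of value $1$ from 2-CSPs of value at most $1/k$.
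\end{theorem}

\begin{theorem}[\cite{Fri08}]\label{thm:friedman}
Fix an even $k$. With probability $1-o(1)$ as $N\to\infty$, the $k^2$-regular multigraph formed by $k^2/2$ random permutations of $[N]$ has all nontrivial normalized eigenvalues in $[-3/k,3/k]$.
\end{theorem}

\section{Algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If some $v_i$ is zero, then $\per(A)=\hP(A)=0$. Otherwise the maximum in \eqref{eq:relax} is attained at some $X\succ0$, and its value can be computed to additive error $1$ in deterministic polynomial time \cite{AE26}. The first-order condition is
\[\sum_i\frac{v_iv_i^\dagger}{v_i^\dagger Xv_i}+X^{-1}=\Id.\]
In terms of the unit vectors $u_i=X^{1/2}v_i/\|X^{1/2}v_i\|$, it says that $X=\Id+\sum_iu_iu_i^\dagger$. So $\tr X=n+d$ and $\hP(A)=e^{-n}\det X\prod_iv_i^\dagger Xv_i$. Substituting $z=X^{1/2}w$ in Wick's formula gives
\[\per(A)=\det X\prod_iv_i^\dagger Xv_i\cdot\E_w\prod_i|u_i^\dagger w|^2e^{-|u_i^\dagger w|^2},\]
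which is \eqref{eq:normal}. Since $f\le\gamma$ we have $\Gamma\le\gamma n$, and Lemma~\ref{lem:gain} gives the lower bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gain}}

We first compute the effect of changing the covariance. Let $\psi(z)=2e^{-|z|^2}-1$.

\begin{lemma}\label{lem:tilt}
Let $w\sim\CN(0,\Id)$, and let $\Delta$ be a random Hermitian matrix on the same probability space with $\|\Delta\|\le1$. Put $\delta_j=u_j^\dagger\Delta u_j$. Then
\[\Gamma\ge\frac14\E\sum_j\psi(u_j^\dagger w)\delta_j-\frac12\E\sum_j\delta_j^2-\frac14\E\|\Delta\|_F^2.\]
\end{lemma}
\begin{proof}
Given $(w,\Delta)$, draw $w'\sim\CN(0,\Id+\Delta/2)$. The relative entropy of this law with respect to $\CN(0,\Id)$ is $\tr(\Delta/2)-\ln\det(\Id+\Delta/2)\le\|\Delta\|_F^2/4$. If $w'$ were standard, $(w+w')/\sqrt2$ would be standard too. So the Gibbs variational principle gives
\[\Gamma\ge\E\sum_jf\big(u_j^\dagger(w+w')/\sqrt2\big)-\tfrac14\E\|\Delta\|_F^2.\]
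Given $(w,\Delta)$, the $j$th term has mean $F(u_j^\dagger w/\sqrt2,\ 1/2+\delta_j/4)$, where
\[F(z,\eta)=\ell_\eta(z)-|z|^2-\eta+1+\gamma.\]
By Fact~\ref{fact:log}, $\partial_\eta F(z/\sqrt2,1/2)=\psi(z)$, and $\partial_\eta^2F\ge-16$ for $\eta\ge1/4$. Expand around $\eta=1/2$ and use $\E F(g/\sqrt2,1/2)=\E f(g)=0$.
\end{proof}

Next we choose $\Delta$. Fix an orthogonal projection $\Pi$, a set $S\subseteq[n]$ and an integer $k\ge1$. Let $\tilde u_i=\Pi u_i$, and let $G$ be the Gram matrix of $\tilde u_1,\dots,\tilde u_n$. Let $B_a$ be the matrix with entries $|G_{ij}|^a$, and let $B_a[S]$ be its principal submatrix on $S$. Define
\[T=\sum_{i\in S}\tilde u_i^{\otimes(k+1)}\otimes\overline{\tilde u_i}^{\,\otimes(k+1)}.\]
A \emph{flattening} of $T$ is the matrix obtained by dividing its $2k+2$ indices into two nonempty groups.

\begin{lemma}\label{lem:chaos}
Suppose that every flattening of $T$ has operator norm at most $\sigma$, and let $0<t\le n^{-\eps}/\sigma$. If $n$ is large enough in terms of $k$ and $\eps$, then
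\[\Gamma\ge c_k\,t\sum_{i\in S}\sum_{j=1}^n|G_{ij}|^{2k+2}-t^2\,\|B_{2k}[S]\|\,\big(\|B_2\|_F^2+n\big)-1.\]
\end{lemma}
\begin{proof}
Write $w=(w_1+\dots+w_{2k})/\sqrt{2k}$ with independent standard Gaussians $w_l$. Put
\[b_i=(-1)^k\prod_{l=1}^k(\tilde u_i^\dagger w_l)\,\overline{(\tilde u_i^\dagger w_{k+l})},\qquad
Y=\sum_{i\in S}b_i\tilde u_i\tilde u_i^\dagger,\qquad\Delta_0=\frac t2(Y+Y^\dagger).\]
Let $\delta_j^0=u_j^\dagger\Delta_0u_j=t\,\mathrm{Re}\sum_{i\in S}b_i|G_{ij}|^2$. Since $\E\,b_i\overline{b_j}=|G_{ij}|^{2k}$,
\[\E\sum_j(\delta_j^0)^2\le t^2\|B_{2k}[S]\|\,\|B_2\|_F^2,\qquad\E\|\Delta_0\|_F^2\le t^2n\,\|B_{2k}[S]\|.\]
We have $\E\,\psi(g+z)=e^{-|z|^2/2}-1$, so $\E\,\partial^k\bar\partial^k\psi(g)=(-1/2)^kk!$. Integrating by parts once in each $w_l$ gives
\[\E\,b_i\,\psi(u_j^\dagger w)=\frac{k!}{(4k)^k}\,|G_{ij}|^{2k}.\]

Now apply Theorem~\ref{thm:nck} to $w_1,\dots,w_{2k}$ in turn. Each application moves one index of $T$ to the rows or to the columns. Flattenings of $T$ have rank at most $n$, so $\E\|Y\|^p\le C_{k,p}\,n\sigma^p$. With $p=3/\eps$, the event $\mathcal B=\{\|\Delta_0\|>1\}$ therefore has probability at most $1/n$ for large $n$.

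Apply Lemma~\ref{lem:tilt} with $\Delta=\Delta_0$ outside $\mathcal B$ and $\Delta=0$ on $\mathcal B$. As $|\psi|\le1$, the truncation lowers the first term by at most $\frac18\big(n\Pr[\mathcal B]+\E\sum_j(\delta_j^0)^2\big)$. Collecting terms proves the lemma.
\end{proof}

We can now prove Lemma~\ref{lem:gain}. Let $\eps$ be small, let $n$ be large, and put $F^2=\sum_{i,j}|u_i^\dagger u_j|^4\ge n$.

\paragraph{Case 1: $F\ge n^{2/3}$.}
Take $\Pi=\Id$, $S=[n]$ and $k=1$. Every flattening has Frobenius norm $F$, so we may take $\sigma=F$ and $t=n^{-\eps}/F$. Since $\|B_2\|\le F$, Lemma~\ref{lem:chaos} gives $\Gamma\ge cn^{-\eps}F-2n^{-2\eps}F-1\ge n^{2/3-2\eps}$.

\paragraph{Case 2: $F<n^{2/3}$.}
Let $M=\sum_iu_iu_i^\dagger$. By Cauchy--Schwarz, $\tr M^2\le nF\le n^{5/3}$. Let $\Pi$ project onto the eigenvectors of $M$ with eigenvalue at most $4n^{2/3}$. Then $\|G\|\le4n^{2/3}$ and $\tr((\Id-\Pi)M)\le n/4$, so at least $n/2$ indices have $\|\tilde u_i\|^2\ge1/2$. Also $\|B_2\|_F\le F$, because $\|B_2\|_F$ is the norm of a projection of $\sum_iu_i^{\otimes2}\otimes\overline{u_i}^{\,\otimes2}$.

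For such an index, the row sum $\nu_i(k)=\sum_j|G_{ij}|^{2k}$ lies between $4^{-k}$ and $n$. Hence some $k\le\lceil2/\eps\rceil$ has $\nu_i(k+1)\ge n^{-\eps}\nu_i(k)$. By pigeonhole there are such a $k$, a number $\nu\ge4^{-k}$ and a set $S$ of size at least $n^{1-\eps}$ with
\[\nu\le\nu_i(k)\le2\nu\quad\text{and}\quad\nu_i(k+1)\ge n^{-\eps}\nu\qquad\text{for all }i\in S.\]
In particular $\|B_{2k}[S]\|\le2\nu$.

Consider a flattening with groups of sizes $a\le b$, where $a+b=2k+2$. It has the form $\sum_{i\in S}x_iy_i^\dagger$, so its squared norm is at most the product of the norms of the Gram matrices of $(x_i)$ and $(y_i)$. If $a=1$, this product is at most $\|G\|\,\|B_{2k+1}[S]\|\le8n^{2/3}\nu$. If $a\ge2$, it is at most
\[\|B_a[S]\|\,\|B_b[S]\|\le\|B_2[S]\|\,\|B_{2k}[S]\|\le2n^{2/3}\nu.\]
Here we used that $\|B_a[S]\|$ is log-convex in $a$, being a supremum over $x\ge0$ of the log-convex functions $x^\top B_a[S]x$. So we may take $\sigma=3n^{1/3}\sqrt\nu$ and $t=n^{-1/3-3\eps}/\sqrt\nu$. Lemma~\ref{lem:chaos} gives
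\[\Gamma\ge c_k\sqrt\nu\,n^{2/3-5\eps}-4n^{2/3-6\eps}-1\ge n^{2/3-6\eps}.\]
Rescaling $\eps$ completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:tight}}

Let $d=\lceil n^{1/3}\rceil$ and draw $v_i\sim\CN(0,\Id_d)$ independently. For unit $x$ we have $\E\,\ell_{1/n}(v_i^\dagger x)=-\gamma+\ln(1+1/n)$. By Lemmas~\ref{lem:compare} and~\ref{lem:sample}, with high probability
\[\ln\per(A)\le n\ln n-n-\gamma n+O(n^{2/3}\ln^2n).\]
Taking $X=(n/d)\Id$ in \eqref{eq:relax} gives $\ln\hP(A)\ge n\ln n-n+\sum_i\ln(\|v_i\|^2/d)$. Each summand has mean at least $-1/d$ and variance $O(1/d)$, so the sum is at least $-O(n^{2/3})$ with high probability. This proves the first statement. For the second, the all-ones matrix has $\per(A)=n!$ and $\hP(A)=(n+1)^{n+1}e^{-n}$.\qed

\section{Hardness of Approximation}\label{sec:hard}

We first describe a general class of random linear forms and bound their logarithmic moments. We then construct the form in Theorem~\ref{thm:tech}, analyze it, and deduce Theorem~\ref{thm:hard}.

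\subsection{Splitting schemes}

\begin{definition}
A \emph{splitting scheme} of depth $H$ has finitely many \emph{types}. Each type has a level in $\{0,\dots,H\}$ and a finite-dimensional complex vector space. There is one type at level $0$, and the space at level $H$ is $\C$. Each type at level $i<H$ has a \emph{rule}: a finitely supported distribution over finite lists of linear maps from its space to spaces of types at level $i+1$.
\end{definition}

A vector $x$ in the level-$0$ space generates a random tree. The root holds $x$. Every node independently draws a list from the rule of its type. It gets one child for each map in the list, and the child holds the image of the node's vector. Multiply the number at each leaf by an independent uniform phase, and let $Z_h$ be the sum over the leaves below the node $h$. At the root this gives a random linear form $Z(x)$.

The \emph{mass} of a node $h$ holding the vector $y$ is $p_h=p(y)=\E|Z_h|^2$, where the expectation is over the subtree and the phases. It is a PSD quadratic form in $y$. If $p'$ is the total mass of the children, then $\E p'=p(y)$. We define
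\[\dev(y)=\E\,\omega(p'-p(y)).\]
Fix $\eta>0$. With sums over the nodes at level $i$, put
\[P_i=\eta+\sum_hp_h,\qquad K_i=\E\sum_h\Big(\frac{p_h}{P_i}\Big)^2,\qquad\Lambda_i=\E\ln\frac{P_i}{P_{i+1}},\qquad\Lambda=\sum_{i<H}\Lambda_i.\]
The sequence $P_i$ is a martingale, so $\Lambda_i\ge0$. The next two statements are proved in Appendix~\ref{app:analytic}. The first says that $Z$ can beat a Gaussian only if the mass is concentrated at every level, and that all fluctuations count against it. The second lets us bound $K_i$ one node at a time.

\begin{proposition}\label{prop:scheme}
There are absolute constants $C_*,c_*>0$ such that for every scheme, every $x$ and every level $j$,
\[\E\,\ell_\eta(Z(x))\le-\gamma+\ln P_0+C_*K_j-c_*\Lambda.\]
\end{proposition}

\begin{lemma}\label{lem:levels}
Mark some of the children in each list of the rules at level $i$. Suppose that every node $h$ at level $i$, whenever it holds a vector $y$ with $p(y)\le1$, satisfies
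\[\E\min\Big(1,\sum_{h'\text{ marked child of }h}p_{h'}^2\Big)\le\alpha_h\,p(y)^2+\beta\dev(y),\]
where $\alpha_h$ depends only on the type. Then the marked nodes contribute at most
\[4\,\E\sum_h\alpha_h(p_h/P_i)^2+C(1+\beta)\Lambda_i\]
to $K_{i+1}$.
\end{lemma}

\subsection{The reduction}

We use an even constant $k\ge64$, constants $m$ and $m'$, and a walk length $t$. Let $\rho=C_0/k^2$, where $C_0$ is the absolute integer constant of Lemma~\ref{lem:core} below. We take $k$ large enough that $\rho\le1/2$, and we put $\delta=\rho^t$. Start from a large instance of the problem in Theorem~\ref{thm:pcp}. Constants written $C_k$ may depend on $k$ and $\Sigma$, but not on $m$, $m'$, $t$ or the instance.

\paragraph{Queries.}
There are three kinds of queries. A vertex $u$ has answers in $\Sigma$. An edge $e$ has answers in $\Sat_e$. A \emph{hash query} $a=(e,\phi)$, where $\phi:\Sigma^2\to[k]$ is arbitrary, has answers in $[k]$. An answer to a set $J$ of queries is a tuple with one answer for each query. A satisfying assignment $\sigma$ determines an answer $J(\sigma)$, in which $(e,\phi)$ is answered by $\phi(\sigma|_e)$.

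We write $J+a$ for $J\cup\{a\}$. If $\beta$ and $\beta'$ are answers to $J$ and $J'$, then $\beta\cup\beta'$ is the combined answer to $J\cup J'$. A vector indexed by $\beta\cup\beta'$ is understood to be zero if $\beta$ and $\beta'$ disagree on $J\cap J'$.

Let $N$ be the number of hash queries. We will have $t=O(\log N)$, so we may assume $2t\le N/k$. Put a random $k^2$-regular graph on the hash queries, as in Theorem~\ref{thm:friedman}. Let $W_j(a)$ be the distribution of the set of queries visited by a $j$-vertex random walk starting at $a$, with $W_0(a)=\emptyset$. A random \emph{main set} is the union of two independent samples from $W_t(a)$, for a uniform $a$.

\paragraph{Tests.}
A test takes vectors $y_{J,\beta}$, indexed by query sets and their answers, and outputs a list of vectors. There are three kinds.
\begin{itemize}
\item The \emph{plain test} on $J$ outputs all $y_{J,\beta}$.
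\item The \emph{pair test} on $(J,J')$ draws independent signs $s_\beta$ and $s'_{\beta'}$ for the answers to $J$ and to $J'$. It outputs
\[\tfrac12\Big(\sum_\beta s_\beta\,y_{J,\beta}+\sum_{\beta'}s'_{\beta'}\,y_{J',\beta'}\Big),\]
together with all $y_{J\cup J',\beta\cup\beta'}$ for which $s_\beta\ne s'_{\beta'}$.
\item The \emph{refinement test} on $(J,J')$ is used when each answer $\beta'$ to $J'$ determines an answer $\pi(\beta')$ to $J$. For each $\beta$ it draws an independent sign. Depending on the sign, it outputs either $y_{J,\beta}$ or all $y_{J',\beta'}$ with $\pi(\beta')=\beta$.
\end{itemize}

The \emph{random test} $T$ is drawn as follows. With probability $1/2$ it is the plain test on a random main set. Otherwise, pick a scale $j\in[t]$ with probability proportional to $2^j$. Pick a uniform hash query $a=(e,\phi)$, a random endpoint $u$ of $e$, and a random neighbor $a'$ of $a$. Independently draw $X,X'\sim W_j(a)$ and $X^-\sim W_{j-1}(a')$. Draw $Y$ and $Y'$ from $W_j$ with fresh uniform starting points, and put $R=Y\cup Y'$. Then choose uniformly among nine tests:
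\begin{align*}
\text{pair tests on }&(X,X'),\ (X,X^-),\ (X,Y),\ (X,Y+a),\ (Y+a,Y'+a),\ (Y,Y');\\
\text{refinement tests on }&(R,R+e),\ (R+u,R+e),\ (R+a,R+e).
\end{align*}
In the last test, $\pi$ applies $\phi$ to the answer to $e$ if $a\notin R$, and it discards that answer if $a\in R$. We regard the signs as part of $T$.

\paragraph{The scheme.}
The depth is $H=m+m'$, and the root is a main node.

\emph{Tail types} occupy levels $m,\dots,H$. Their spaces are $\mathcal T_H=\C$ and $\mathcal T_i=\bigoplus_{e}\bigoplus_{\beta\in\Sat_e}\mathcal T_{i+1}$. The rule picks a random endpoint $u$ of a random edge. For each label $\lambda\in\Sigma$ it independently picks a random edge $e_\lambda\ni u$. The children are the blocks $(e_\lambda,\beta)$ with $\beta_u=\lambda$, over all $\lambda$.

\emph{Exit types} occupy levels $1,\dots,m-1$. Their space is $\mathcal T_m$, and their rule passes the vector unchanged to one exit child. At level $m$, both main and exit children have the tail type.

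\emph{Main types} occupy levels $0,\dots,m-1$. A vector of the main type at level $i$ has two kinds of blocks. For each main set $I$ and answer $\alpha$, it has a block $x^\main_{I,\alpha}$ in the main space of level $i+1$. For each union $J$ of a main set and a set that indexes a vector used by some test, and each answer $\beta$, it has a block $x^\exit_{J,\beta}\in\mathcal T_m$. We feed the tests the vectors $y_{J,\beta}$ with components
\[y_{J,\beta}[I,\alpha]=x^\exit_{J\cup I,\,\beta\cup\alpha}\qquad(I\text{ a main set},\ \alpha\text{ an answer to }I).\]
Let $\theta_i=\frac12\delta^{m-1-i}$. The rule draws a random main set $I$, and then does the following.
\begin{itemize}
\item With probability $1-\theta_i$, it creates the main children $x^\main_{I,\alpha}$ for all $\alpha$.
\item With probability $\theta_i$, it draws an independent random test $T$, and flips a fair coin for each $\alpha$. On heads it creates the main child $x^\main_{I,\alpha}$. On tails it creates an exit child $y[I,\alpha]$ for every output $y$ of $T$.
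\end{itemize}

Every child is a block or a sum of blocks with independent signs. So the mass of a node is a nonnegative combination of the masses of its blocks. By induction $\E|Z(x)|^2=x^\dagger Dx$ for a rational diagonal $D$, which can be computed by enumerating walks. We delete the coordinates where $D$ vanishes, since $Z$ never uses them.

\subsection{Proof of Theorem~\ref{thm:tech}}

\subsubsection{Completeness}

Let $\sigma$ be a satisfying assignment. Define the honest vector of each type recursively. It is $1$ at level $H$. At a tail or main type, a block is the honest vector of its space if its answer agrees with $\sigma$, and it is zero otherwise.

At a main node holding the honest vector, $y_{J,\beta}$ equals one fixed vector $y^*$ when $\beta=J(\sigma)$ and is zero otherwise. So each of the three kinds of tests has exactly one nonzero output, which is $\pm y^*$. It follows that under every rule exactly one child is nonzero, and that child is honest up to sign. Hence $|Z(x)|=1$ for the honest $x$, whatever the random choices and phases are.

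\subsubsection{Soundness}

From here to the end of Section~\ref{sec:core}, assume that the value is at most $1/k$ and that the graph satisfies the eigenvalue bound of Theorem~\ref{thm:friedman}. We prove two estimates for single nodes in Section~\ref{sec:nodes}.

\begin{lemma}[Tail nodes]\label{lem:tail}
A tail node of mass $p\le1$ satisfies $\E\min(1,\sum_{\text{children}}p_{h'}^2)\le\frac8kp^2+C_k\dev$.
\end{lemma}

\begin{lemma}[Main nodes]\label{lem:head}
A main node of mass $p\le1$ at level $i$ satisfies
\begin{align*}
\E\min\Big(1,\sum_{\text{main children}}p_{h'}^2\Big)&\le C_k\big(\delta p^2+\dev/\theta_i\big),\\
\E\min\Big(1,\sum_{\text{exit children}}p_{h'}^2\Big)&\le C_k\big(\theta_i\delta p^2+\dev\big).
\end{align*}
\end{lemma}

Let $x$ have mass $1$. For $i\le m$, split $K_i=K_i^\main+K_i^\exit$ according to the kind of node, and put $L_i=\delta^{m-i}K_i^\main$. Then $L_0\le\delta^m$ and $K_0^\exit=0$. By Lemmas~\ref{lem:levels} and~\ref{lem:head} and the choice of $\theta_i$,
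\[L_{i+1}\le C_k(L_i+\Lambda_i),\qquad K_{i+1}^\exit\le4K_i^\exit+C_k(L_i+\Lambda_i).\]
Therefore $K_m=L_m+K_m^\exit\le C_{k,m}(\delta^m+\Lambda)$.

For $i\ge m$, Lemmas~\ref{lem:levels} and~\ref{lem:tail} give $K_{i+1}\le\frac12K_i+C_k\Lambda_i$. Summing, we get $\sum_{i=m}^HK_i\le2K_m+2C_k\Lambda$. So some level $j$ has
\[K_j\le C_{k,m}(\delta^m+\Lambda)/m'.\]
Choose $m'$, depending only on $k$ and $m$, so that this implies $C_*K_j\le\delta^m+c_*\Lambda$. Proposition~\ref{prop:scheme} then gives
\begin{equation}\label{eq:sound}
\E\,\ell_\eta(Z(x))\le-\gamma+\eta+\delta^m.
\end{equation}

\subsubsection{Parameters}

Choose $k$ with $C_0\le k^\tau$, then $m\ge19/\tau$, and then $m'$ as above. We have $\dim\mathcal T_m\le(|E||\Sigma|^2)^{m'}$. So we can choose $t=O(\log N)$, with $k^t$ at least the input size, such that $k^t\ge(m+1)N^{m+3}\dim\mathcal T_m$.

Each step of a walk has $k^2$ choices and $k$ answers. Hence there are at most $d_0=Nk^{6t}$ pairs $(I,\alpha)$ with $I$ a main set. The query set of an exit block is a union of a main set, at most two walks with at most $t$ vertices, and at most one more query. So there are at most $d_0^4$ exit blocks, and
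\[d\le(m+1)\,d_0^{m+3}\dim\mathcal T_m\le k^{(6m+19)t}.\]
With $Q=k^{2mt}$ we get $d\le Q^{3+\tau}$ and $\delta^m\le Q^{-1+\tau}$. The tree has constant depth and polynomial branching, so $Z$ can be sampled in polynomial time. Together with \eqref{eq:sound}, this proves Theorem~\ref{thm:tech}.\qed

\subsection{Proofs of Lemmas~\ref{lem:tail} and~\ref{lem:head}}\label{sec:nodes}

The value of the 2-CSP enters only through the following claim.

\begin{claim}\label{claim:decode}
Let $p$, $q_u(\lambda)$ and $q_e(\beta)$ be nonnegative numbers, where $\lambda\in\Sigma$ and $\beta\in\Sat_e$. For $u\in e$ put $q_{e,u}(\lambda)=\sum_{\beta:\beta_u=\lambda}q_e(\beta)$, and let
\[\zeta_e=\sum_{u\in e}\Big(\Big|\sum_\lambda q_u(\lambda)-p\Big|+\sum_\lambda|q_{e,u}(\lambda)-q_u(\lambda)|\Big).\]
Then $\sum_\beta q_e(\beta)\le p+\zeta_e$. Moreover, there are $s_e\ge0$ with $\E_es_e\le8p^2/k$ such that $\sum_\beta q_e(\beta)^2\le s_e+C_k\zeta_e^2$ for all $e$.
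\end{claim}
\begin{proof}
The first statement is the triangle inequality. If $\zeta_e>p$, it gives $\sum_\beta q_e(\beta)^2\le4\zeta_e^2$, and we put $s_e=0$. Otherwise, for $e=\{u,u'\}$, put $s_e=2\sum_{\beta\in\Sat_e}q_u(\beta_u)q_{u'}(\beta_{u'})$. The bound on $\sum_\beta q_e(\beta)^2$ follows from $q_e(\beta)\le\min(q_u(\beta_u),q_{u'}(\beta_{u'}))+\zeta_e$.

If $\zeta_e\le p$, both endpoints of $e$ have $\sum_\lambda q_u(\lambda)\le2p$. We may assume $p>0$. Label all vertices with this property independently, choosing $\lambda$ with probability at least $q_u(\lambda)/(2p)$. Each edge is then satisfied with probability at least $s_e/(8p^2)$, so $\E_es_e\le8p^2/k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $q_e(\beta)$ be the mass of the block $(e,\beta)$, and let $q_u(\lambda)=\E_{e\ni u}\,q_{e,u}(\lambda)$. The children have total mass $p'=\sum_\lambda q_{e_\lambda,u}(\lambda)$. Jensen's inequality, conditioned on $u$, gives $\E\,\omega(\sum_\lambda q_u(\lambda)-p)\le\dev$. Conditioning on $(u,e_\lambda)$ and subtracting gives $\E\,\omega(q_{e_\lambda,u}(\lambda)-q_u(\lambda))\le4\dev$ for each $\lambda$. Hence $\E_e\min(1,\zeta_e^2)\le C_k\dev$.

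Each block is a child with probability $1/|E|$. By Claim~\ref{claim:decode}, the quantity to be bounded is at most
\[\E_e\sum_\beta\min(1,q_e(\beta)^2)\le\E_e\big[s_e+C_k\min(1,\zeta_e^2)\big]\le\frac8kp^2+C_k\dev.\qedhere\]
\end{proof}

For main nodes we need to know what the tests enforce. Suppose that the vectors $y_{J,\beta}$ lie in a real vector space with a positive semidefinite inner product. Define
\[\mass(J)=\sum_\beta\|y_{J,\beta}\|^2,\qquad\col(J)=\min\Big(64,\sum_\beta\|y_{J,\beta}\|^4\Big).\]
Let $\mass(T)$ be the sum of the squared norms of the outputs of the test $T$. The next lemma is proved in Section~\ref{sec:core}.

\begin{lemma}[Collision bound]\label{lem:core}
There is an absolute constant $C_0$ such that, with $\rho=C_0/k^2\le1/2$, the following holds for all vectors $y_{J,\beta}$ and all $p\in[0,1]$. For a random main set $I$ and the random test $T$,
\[\E_I\col(I)\le C_k\big(\rho^tp^2+\E_T\,\omega(\mass(T)-p)\big).\]
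\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
Give the inputs of the tests the real inner product with $\|y\|^2=\E_I\sum_\alpha p(y[I,\alpha])$. Define vectors $A^I$, $B^I$ and $M^{I,T}$, indexed by the answers $\alpha$ to $I$, by
\[A^I_\alpha=p(x^\main_{I,\alpha}),\qquad B^I_\alpha=\|y_{I,\alpha}\|^2,\qquad M^{I,T}_\alpha=\sum_{y\text{ output of }T}p(y[I,\alpha]).\]
Let $v=\dev/\theta_i$. Conditioned on the second branch of the rule, $\E\,\omega(p'-p)\le v$.

Given $I$ and $T$, the number $p'$ is an affine function of the coins, with coefficients $\frac12(A^I_\alpha-M^{I,T}_\alpha)$. By Fact~\ref{fact:pz},
\begin{equation}\label{eq:AM}
\E\,\omega(\|A^I-M^{I,T}\|)\le Cv.
\end{equation}
With probability $1/2$, $T$ is the plain test on an independent main set $J$. In that case $M_\alpha^{I,T}=\sum_\beta p(x^\exit_{J\cup I,\beta\cup\alpha})$, whose average over $J$ is $B^I_\alpha$. By convexity,
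\begin{equation}\label{eq:AB}
\E\,\omega(\|A^I-B^I\|)\le Cv.
\end{equation}

Let $\bar p=\E_I\sum_\alpha A^I_\alpha$. The first branch has probability at least $1/2$, so $\omega(\bar p-p)\le2\dev\le v$ by Jensen's inequality. In the second branch $\E[p'\mid T]=\frac12(\bar p+\mass(T))$. A second application of Jensen's inequality gives $\E_T\,\omega(\mass(T)-p)\le Cv$.

Lemma~\ref{lem:core} now yields $\E\min(1,\|B^I\|^2)\le C_k(\delta p^2+v)$. By \eqref{eq:AB} and \eqref{eq:AM}, the same bound holds for $A^I$ and for $M^{I,T}$, with a larger constant. The squared masses of the main children sum to at most $\|A^I\|^2$. Exit children occur only with probability $\theta_i$, and their squared masses sum to at most $\|M^{I,T}\|^2$. Both inequalities follow.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}\label{sec:core}

For a pair or refinement test with its query sets fixed, $\mass(T)$ is a polynomial of degree at most $2$ in the signs. Define the error of the test as
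\[\err=\min\big(1,\ \E_{\text{signs}}(\mass(T)-p)^2\big).\]
Let $e_j$ be the sum of the expected errors of the nine tests at scale $j$. By Fact~\ref{fact:pz},
\begin{equation}\label{eq:errors}
\sum_{j=1}^t2^{j-t}e_j\le C\,\E_T\,\omega(\mass(T)-p).
\end{equation}

\paragraph{Pair tests.}
Let $\Psi_J=\sum_\beta y_{J,\beta}\otimes y_{J,\beta}$ if $\mass(J)\le8$, and let $\Psi_J=0$ otherwise. For the pair test on $(J,J')$, the constant coefficient of $\mass(T)$ is
\[\tfrac14\mass(J)+\tfrac14\mass(J')+\tfrac12\mass(J\cup J'),\]
and the coefficient of $s_\beta s'_{\beta'}$ is $\frac12\big(\langle y_{J,\beta},y_{J',\beta'}\rangle-\|y_{J\cup J',\beta\cup\beta'}\|^2\big)$.

If $\err<1$, the constant coefficient is at most $2$, so all three masses are at most $8$. Then $\langle\Psi_J,\Psi_{J'}\rangle=\sum_{\beta,\beta'}\langle y_{J,\beta},y_{J',\beta'}\rangle^2$, and Parseval's identity gives
\[\Big|\sqrt{\langle\Psi_J,\Psi_{J'}\rangle}-\sqrt{\col(J\cup J')}\Big|\le2\sqrt{\err}.\]
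If $\err=1$, both square roots lie in $[0,8]$. So in all cases
\begin{equation}\label{eq:pair}
\text{each of }\langle\Psi_J,\Psi_{J'}\rangle\text{ and }\col(J\cup J')\text{ is at most twice the other plus }128\err.
\end{equation}

\paragraph{Refinement tests.}
The same computation shows that a refinement test on $(J,J')$ with $\err<1$ has
\begin{equation}\label{eq:refine}
\mass(J)\le4,\qquad\sum_\beta\Big(\|y_{J,\beta}\|^2-\sum_{\pi(\beta')=\beta}\|y_{J',\beta'}\|^2\Big)^2\le4\err.
\end{equation}
We use this to show that one independent hash query lowers the collision probability by a factor of order $k$.

\begin{claim}\label{claim:hash}
At scale $j$ we have $\E\col(R+a)\le\frac Ck\,\E\col(R)+C_ke_j$.
\end{claim}
\begin{proof}
Fix $R$. The query $a=(e,\phi)$ is still uniform. Let $\err_e$ be the total error of the tests on $(R,R+e)$ and on $(R+u,R+e)$ for both $u\in e$. Let $\err_a$ be the error of the test on $(R+a,R+e)$. The case $a\in R$ has probability at most $1/k$, so it contributes at most $\col(R)/k$. If $\err_e\ge1$ or $\err_a=1$, then $\col(R+a)\le64(\err_e+\err_a)$. It remains to treat the other queries $a$.

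For each answer $\alpha$ to $R$, apply Claim~\ref{claim:decode} to
\[p^\alpha=\|y_{R,\alpha}\|^2,\qquad q_u^\alpha(\lambda)=\|y_{R+u,\alpha\cup\lambda}\|^2,\qquad q_e^\alpha(\beta)=\|y_{R+e,\alpha\cup\beta}\|^2.\]
By \eqref{eq:refine}, we have $\sum_\alpha(p^\alpha)^2=\col(R)$ and $\sum_\alpha(\zeta_e^\alpha)^2\le C_k\err_e$. We also have
\[\col(R+a)\le2\sum_\alpha\sum_{b\in[k]}\Big(\sum_{\beta:\phi(\beta)=b}q_e^\alpha(\beta)\Big)^2+8\err_a.\]
Averaged over all $\phi$, the sum over $b$ is at most
\[\frac1k\Big(\sum_\beta q_e^\alpha(\beta)\Big)^2+\sum_\beta q_e^\alpha(\beta)^2\le\frac2k(p^\alpha)^2+s_e^\alpha+C_k(\zeta_e^\alpha)^2.\]
Sum over $\alpha$, average over $e$ using $\E_es_e^\alpha\le8(p^\alpha)^2/k$, and then average over $R$.
\end{proof}

\paragraph{The walk.}
Define
\[F_j(a)=\E_{X\sim W_j(a)}\Psi_X,\qquad U_j=\E_a\|F_j(a)\|^2,\qquad V_j=\|\E_aF_j(a)\|^2.\]
At scale $j$ we write $x\lesssim y$ for $x\le Cy+C_ke_j$, where $C$ is absolute.

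We first show that $V_j$ is much smaller than $U_j$. Let $G(a)=\E_Y\Psi_{Y+a}$. Since $a\in X$, we have $X\cup Y=X\cup(Y+a)$. By \eqref{eq:pair} and Cauchy--Schwarz,
\[V_j=\E\langle\Psi_X,\Psi_Y\rangle\lesssim\E\col(X\cup Y)\lesssim\E\langle\Psi_X,\Psi_{Y+a}\rangle\le\sqrt{U_j\cdot\E_a\|G(a)\|^2}.\]
By \eqref{eq:pair} and Claim~\ref{claim:hash},
\[\E_a\|G(a)\|^2=\E\langle\Psi_{Y+a},\Psi_{Y'+a}\rangle\lesssim\E\col(R+a)\lesssim\frac1k\E\col(R)\lesssim\frac1k\E\langle\Psi_Y,\Psi_{Y'}\rangle=\frac{V_j}k.\]
Thus $V_j\le C\sqrt{U_j(V_j/k+C_ke_j)}+C_ke_j$. The AM--GM inequality gives
\begin{equation}\label{eq:VU}
V_j\le\frac Ck(U_j+C_ke_j).
\end{equation}

Now let $j\ge2$. The set $X^-+a$ has distribution $W_j(a)$, and $a\in X$. So $X\cup X^-$ and $X\cup X'$ have the same distribution. By \eqref{eq:pair},
\[U_j=\E\langle\Psi_X,\Psi_{X'}\rangle\lesssim\E\col(X\cup X^-)\lesssim\E\langle\Psi_X,\Psi_{X^-}\rangle=\E_{a\sim a'}\langle F_j(a),F_{j-1}(a')\rangle.\]
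The eigenvalue bound shows that the right side is at most $\sqrt{V_jV_{j-1}}+\frac3k\sqrt{U_jU_{j-1}}$. Inserting \eqref{eq:VU}, we get
\[U_j\le\frac Ck\sqrt{(U_j+C_ke_j)(U_{j-1}+C_ke_{j-1})}+C_ke_j.\]
By AM--GM there is an absolute constant $C_0$ with
\begin{equation}\label{eq:rec}
U_j\le\frac{C_0}{k^2}U_{j-1}+C_k(e_j+e_{j-1}).
\end{equation}

At scale $1$ we have $X=X'=\{a\}$, and the constant coefficient of the pair test on $(X,X')$ is $\mass(\{a\})$. Hence $\|\Psi_{\{a\}}\|^2\le\min(64,\mass(\{a\})^2)\le2p^2+64\err$, so $U_1\le2p^2+64e_1$. Iterating \eqref{eq:rec} and using $\rho\le1/2$ gives
\[U_t\le C_k\Big(\rho^tp^2+\sum_{j=1}^t2^{j-t}e_j\Big).\]
A random main set is $X\cup X'$ at scale $t$, so $\E\col(I)\le2U_t+128e_t$ by \eqref{eq:pair}. Now \eqref{eq:errors} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Apply Theorem~\ref{thm:tech} with $\tau<\min(\eps,1)$, and let $n=Q^5$. Sample $n$ independent copies of $Z$, and let them be the rows of a matrix $V_0$. Replace each phase by a Gaussian rational of modulus exactly $1$. With polynomially many bits, this moves each row of $V=V_0D^{-1/2}$ by at most $n^{-2}$. Output the rational PSD matrix
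\[A=VV^\dagger=V_0D^{-1}V_0^\dagger.\]

If the formula is satisfiable, the honest vector $x$ gives all entries of $V_0x$ modulus $1$, and $x^\dagger Dx=1$. So $r(V)\ge1$, and $\per(A)\ge n!$ by Lemma~\ref{lem:compare}.

Suppose that the formula is unsatisfiable. Before rounding, the rows of $V$ have identity covariance. By soundness and Lemma~\ref{lem:sample}, with probability $1-o(1)$,
\[\ln r(V)\le-\gamma n+1+nQ^{-1+\tau}+C\sqrt{nd}\,\ln^2n\le-\gamma n+O(n^{4/5+\tau/5}).\]
Since $d\ln(n+d)=o(n^{4/5})$, Lemma~\ref{lem:compare} gives $\per(A)<n!\exp(-\gamma n+n^{4/5+\eps})$ for large $n$. An $\exp(\gamma n-n^{4/5+\eps})$-approximation therefore distinguishes the two cases.

The same gap holds for $r(V)$. Rounding the entries of $D^{-1/2}$ to rationals within a factor of $1+1/n$ changes $r(V)$ by only a constant factor, so the result for products of linear forms follows too.\qed

\begin{thebibliography}{ALMSS98}
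\bibitem[AE26]{AE26} N.~Anari and F.~Ebrahimnejad. Optimal $e^{(\gamma+o(1))n}$-approximation of the permanent of positive semidefinite matrices. arXiv:2605.21946, 2026.
\bibitem[AGOS17]{AGOS17} N.~Anari, L.~Gurvits, S.~Oveis Gharan and A.~Saberi. Simply exponential approximation of the permanent of positive semidefinite matrices. FOCS, 2017.
\bibitem[AKS87]{AKS87} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Deterministic simulation in LOGSPACE. STOC, 1987.
\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. J.~ACM, 1998.
\bibitem[BGGLT23]{BGGLT23} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee and M.~Tulsiani. Inapproximability of matrix $p\to q$ norms. SIAM J.~Comput., 2023.
\bibitem[Bha26]{Bha26} V.~Bhattiprolu. Inapproximability of $\ell_1\to\ell_2$ subspace distortion. arXiv:2611.22531, 2026.
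\bibitem[BRS15]{BRS15} J.~Bri\"et, O.~Regev and R.~Saket. Tight hardness of the non-commutative Grothendieck problem. FOCS, 2015.
\bibitem[ENO24]{ENO24} F.~Ebrahimnejad, A.~Nagda and S.~Oveis Gharan. On approximability of the permanent of PSD matrices. arXiv preprint, April 2024.
\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. Mem.~Amer.~Math.~Soc., 2008.
\bibitem[Haa81]{Haa81} U.~Haagerup. The best constants in the Khintchine inequality. Studia Math., 1981.
\bibitem[HP93]{HP93} U.~Haagerup and G.~Pisier. Bounded linear operators between $C^*$-algebras. Duke Math.~J., 1993.
\bibitem[JST23]{JST23} F.~G.~Jeronimo, S.~Srivastava and M.~Tulsiani. List decoding of Tanner and expander amplified codes from distance certificates. arXiv:2311.02263, 2023.
\bibitem[JSV04]{JSV04} M.~Jerrum, A.~Sinclair and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. J.~ACM, 2004.
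\bibitem[Mei23]{Mei23} A.~Meiburg. Inapproximability of positive semidefinite permanents and quantum state tomography. Algorithmica, 2023.
\bibitem[Mos20]{Mos20} S.~M.~Moser. Expected logarithm and negative integer moments of a noncentral $\chi^2$-distributed random variable. Entropy, 2020.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Pis03]{Pis03} G.~Pisier. \emph{Introduction to Operator Space Theory}. Cambridge University Press, 2003.
\bibitem[Raz98]{Raz98} R.~Raz. A parallel repetition theorem. SIAM J.~Comput., 1998.
\bibitem[RR23]{RR23} S.~Richelson and S.~Roy. Gilbert and Varshamov meet Johnson: list-decoding explicit nearly-optimal binary codes. FOCS, 2023.
\bibitem[Sub21]{Sub21} E.~Subag. Following the ground states of full-RSB spherical spin glasses. Comm.~Pure Appl.~Math., 2021.
\bibitem[Ta17]{Ta17} A.~Ta-Shma. Explicit, almost optimal, epsilon-balanced codes. STOC, 2017.
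\bibitem[YP22]{YP22} C.~Yuan and P.~A.~Parrilo. Maximizing products of linear forms, and the permanent of positive semidefinite matrices. Math.~Program., 2022.
\end{thebibliography}

\appendix

\section{Proofs of Proposition~\ref{prop:scheme} and Lemma~\ref{lem:levels}}\label{app:analytic}

We begin with a one-sided central limit estimate. It needs no assumption on higher moments. The Fourier representation that we use is familiar from sharp Khintchine inequalities \cite{Haa81}.

\begin{lemma}\label{lem:clt}
Let $Z_1,\dots,Z_r$ be independent complex random variables, each invariant under multiplication by phases. Let $p_i=\E|Z_i|^2$, and suppose that $\eta+\sum_ip_i=1$ with $\eta>0$. Put $\kappa=\sum_ip_i^2$ and $W=\sum_i\E\,\omega(|Z_i|^2)$. Then
\[\E\,\ell_\eta\Big(\sum_iZ_i\Big)\le-\gamma+C\kappa-cW.\]
\end{lemma}
\begin{proof}
The left side is at most $0$ by Jensen's inequality, and $W\le2$. The case $\kappa=0$ is an equality. So we may assume $0<\kappa\le1/16$.

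Let $\varphi_i(u)=\E J_0(2u|Z_i|)=\E e^{2\mathrm iu\,\mathrm{Re}Z_i}$ and $\varphi(u)=e^{-\eta u^2}\prod_i\varphi_i(u)$. For any $\xi>0$, Fact~\ref{fact:log} gives
\begin{equation}\label{eq:fourier}
\gamma+\E\,\ell_\eta\Big(\sum_iZ_i\Big)\le\gamma+\E\,\ell_{\eta+\xi}\Big(\sum_iZ_i\Big)=2\int_0^\infty\Big(e^{-u^2}-e^{-\xi u^2}\varphi(u)\Big)\frac{du}u.
\end{equation}
We use two elementary bounds, valid for $x\ge0$:
\[x^2-1+J_0(2x)\ge c\,\omega(x^2),\qquad1-|J_0(2x)|\ge c\min(1,x^2).\]
Both follow from the behavior at $0$ and $\infty$, because the left sides are positive for $x>0$. We split the integral at $u_1$, where $u_1^2=1/(2\sqrt\kappa)$.

\emph{Low frequencies.} For $u\le u_1$ we have $0\le1-\varphi_i(u)\le u^2p_i\le1/2$. Let $w(u)=\sum_i(u^2p_i-1+\varphi_i(u))$. Then $w\ge0$, and $w(u)\ge cW$ for $u\in[1/2,1]$. Since $\ln(1-x)\ge-x-x^2$ on $[0,1/2]$,
\[e^{-\xi u^2}\varphi(u)\ge\exp\big(-u^2+w(u)-\kappa u^4-\xi u^2\big)\ge e^{-u^2}\big(1+w(u)-\kappa u^4-\xi u^2\big).\]
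So this range contributes at most $\kappa+\xi-c_1W$ to \eqref{eq:fourier}, for an absolute constant $c_1>0$. Set $\xi=\kappa+c_1W/2$.

\emph{High frequencies.} The term $e^{-u^2}$ contributes at most $C\kappa$. It remains to show that
\[\mathcal R=\int_{u_1}^\infty e^{-\xi u^2}|\varphi(u)|\,\frac{du}u\le C\kappa.\]
If $W\ge\kappa^{1/4}$, then $\xi u_1^2\ge c\kappa^{-1/4}$, and the bound follows from $|\varphi|\le1$.

Otherwise let $u_0^2=\kappa^{-1/4}/2$, so that $1\le u_0\le u_1$. We have $\sum_i\E\big[|Z_i|^2\mathbf 1_{|Z_i|>1/u_0}\big]\le u_0^2W\le1/2$. Hence
\[\eta u_0^2+\sum_i\E\min(1,u_0^2|Z_i|^2)\ge u_0^2/2.\]
The second elementary bound now gives $|\varphi(u)|\le e^{-cu_0^2}$ for all $u\ge u_0$. As $\xi\ge\kappa$, we get $\mathcal R\le C\ln(1/\kappa)\exp(-c\kappa^{-1/4})\le C\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scheme}]
Let $\mathcal G=\E\,\ell_\eta(Z(x))+\gamma-\ln P_0$, and let $W_j=\E\sum_h\omega(|Z_h|^2/P_j)$, summed over level $j$. Condition on the tree down to level $j$ and apply Lemma~\ref{lem:clt} to the variables $Z_h/\sqrt{P_j}$. Do the same at level $H$. Since $\E\ln P_j\le\ln P_0$, we get
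\begin{equation}\label{eq:two}
\mathcal G\le CK_j-cW_j,\qquad\mathcal G\le CK_H-\Lambda.
\end{equation}
We claim that $K_H\le CW_j$. Given this, a convex combination of the two bounds in \eqref{eq:two} cancels $W_j$ and proves the proposition.

Condition on level $j$ and rescale so that $P_j=1$. Let $W=\sum_h\E\,\omega(|Z_h|^2)$, and let $M_h$ be the total mass of the leaves below $h$. The $M_h$ are independent, and $M_h$ is the average of $|Z_h|^2$ over the phases. So $\sum_h\E\,\omega(M_h)\le W$.

The variable $\eta+\sum_h\min(M_h,1)$ is at most $P_H$. It has mean at least $1-W$ and variance at most $W$. By Chebyshev's inequality, $\Pr[P_H<1/2]\le16W$. Finally,
\[\sum_{\text{leaves }h'}(p_{h'}/P_H)^2\le\mathbf 1_{P_H<1/2}+4\sum_h\min(1,M_h^2),\]
and the right side has mean at most $20W$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Condition on level $i$ and rescale so that $P_i=1$. Every node then has mass at most $1$. Number the nodes $1,2,\dots$, and let $d_h=p_h'-p_h$. These variables are independent and have mean zero. The partial sums $S_h=1+d_1+\dots+d_h$ are positive, have mean $1$, and end at $P_{i+1}$.

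Let $\chi(x)=x-\ln(1+x)$, so that $\chi(x)\ge c\,\omega(x)$ for $x>-1$. Put $\lambda=-\E\ln P_{i+1}=\E\chi(P_{i+1}-1)$. Then $\Pr[P_{i+1}<1/2]\le C\lambda$. By Markov's inequality $\Pr[S_{h-1}\le2]\ge1/2$, and $S_{h-1}$ is independent of $d_h$. Therefore
\[\lambda=\sum_h\E\,\chi(d_h/S_{h-1})\ge c\sum_h\E\,\omega(d_h).\]
The last sum is the total of $\dev$ over the rescaled nodes. Now use
\[\sum_{h'\text{ marked}}(p_{h'}/P_{i+1})^2\le\mathbf 1_{P_{i+1}<1/2}+4\sum_h\min\Big(1,\sum_{h'\text{ marked child of }h}p_{h'}^2\Big),\]
apply the hypothesis to each $h$, and average over level $i$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

By Markov's inequality, $\|v_i\|\le n^{3/2}$ for all $i$, except with probability $1/n$. Let $\tilde\ell=\min(\ell_{1/n},4\ln n)$. By Fact~\ref{fact:log}, this function is $2\sqrt n$-Lipschitz and takes values in an interval of length $O(\ln n)$. It is at least $\ln|z|^2$ for $|z|\le n^2$.

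Take an $n^{-3}$-net of the unit sphere of $\C^d$ with at most $(3n^3)^{2d}$ points. By Hoeffding's inequality and a union bound, except with probability $1/n$, every net point $x$ satisfies
\[\sum_i\tilde\ell(v_i^\dagger x)\le n\mu+C\sqrt{nd}\,\ln^2n.\]
Moving $x$ by $n^{-3}$ and each $v_i$ by $n^{-2}$ changes each term by at most $4/n$. Hence the same bound, with a larger constant, holds for $\ln r(V)$.\qed

\end{document}
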